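\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
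\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Chern-Ricci curvatures of locally homogeneous manifolds]{Chern-Ricci curvatures of compact locally homogeneous Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two sharp rigidity theorems for compact locally homogeneous Hermitian manifolds. If the second Chern-Ricci curvature is negative and $\frac12$-pinched, and in particular if the metric is second Chern-Einstein with negative constant, then the manifold is locally Hermitian symmetric. If the first and second Chern-Ricci curvatures vanish, then it is Chern flat provided that its complex dimension is at most five or that it is a solvmanifold. In each dimension $n\geq6$ we give a compact quotient of a Lie group which has vanishing Chern-Ricci curvatures and is not Chern flat. This settles a question of Ni and Zheng in all dimensions.
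\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a Hermitian manifold of complex dimension $n$ and let $R$ be the curvature of its Chern connection. When $g$ is not K\"ahler, $R$ has three essentially different Ricci contractions. The first one is a closed form $\rho$, and the second one is a Hermitian endomorphism $S$ of $T^{1,0}M$. The metric is called {\it second Chern-Einstein} if
\[S=\lambda\I,\]
that is, if it is a Hermitian-Einstein metric on $T^{1,0}M$ with respect to itself. By \cite{GI}, the only compact non-K\"ahler solutions with $n=2$ live on Hopf surfaces. Compact homogeneous solutions with $\lambda>0$ were constructed in \cite{P}. Compact Chern flat manifolds, which are covered by complex Lie groups \cite{B}, are solutions with $\lambda=0$. Further examples and obstructions can be found in \cite{AP,BP}.

We will work with locally homogeneous manifolds and non-positive curvature. In Riemannian geometry this situation is rigid: a homogeneous Ricci flat manifold is flat \cite{AK}, and a compact locally homogeneous Einstein manifold of negative scalar curvature is locally symmetric \cite{BL}. Two questions have been raised about the corresponding picture for the Chern connection.

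The first one concerns $\lambda<0$. Angella, Calamai and Spotti \cite{ACS} found non-K\"ahler left-invariant solutions on non-compact solvable Lie groups, and asked whether there are compact non-K\"ahler solutions (see also \cite{AP}). We answer the locally homogeneous case of this question in the negative, and we only need a pinching condition on $S$. We do not treat inhomogeneous metrics.

The second one is due to Ni and Zheng \cite[Question 4.3]{NZ}: if the three Chern-Ricci curvatures of a compact locally homogeneous Hermitian manifold vanish, must it be Chern flat? They point out that this is unknown even for Lie-Hermitian manifolds, that is, for those covered by a Lie group with a left-invariant Hermitian structure. Recently Qin and Tian \cite[Theorem E]{QT} constructed non-flat compact Hermitian manifolds with vanishing Chern-Ricci curvatures for all $n\geq7$. Their basic example is covered by the affine quadric $\mathrm{Spin}(7,1)/G_2$, which is homogeneous but is not a Lie group. We settle the remaining dimensions and the Lie-Hermitian case.

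The article is organized in the following way. Section 2 fixes the notation and collects the results that we quote. In Section 3 we compute the curvature of an invariant metric, give examples, and develop slope stability for representations of the complex isotropy algebra. In Section 4 we prove that a compact locally homogeneous Hermitian manifold with $-2c\leq S\leq-c$, $c>0$, is locally Hermitian symmetric, the factor $2$ being optimal (Theorem \ref{negative} and Corollary \ref{cor-negative}). In Section 5 we prove that the question of Ni and Zheng has an affirmative answer if and only if $n\leq5$, both for locally homogeneous and for Lie-Hermitian manifolds, and that the answer is affirmative for solvmanifolds of any dimension (Theorem \ref{zero} and Corollary \ref{cor-zero}).

\section{Preliminaries}

\subsection{Chern-Ricci curvatures}

The Chern curvature $R$ is a $(1,1)$-form with values in $\End(T^{1,0}M)$, and $R(Z,\bar W)^*=R(W,\bar Z)$ for $Z,W$ of type $(1,0)$. If $\{Z_1,\dots,Z_n\}$ is a unitary frame, the first, second and third Chern-Ricci curvatures are
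\[\rho(Z,\bar W)=\tr R(Z,\bar W),\qquad S=\sum_jR(Z_j,\bar Z_j),\qquad \sum_jg\big(R(Z_j,\bar W)Z,\bar Z_j\big).\]
The metric is {\em Chern flat} if $R=0$. We write $a\leq S\leq b$ when all eigenvalues of $S$ lie in $[a,b]$.

\subsection{Homogeneous Hermitian manifolds}

Throughout, $M=G/K$ denotes a simply connected Hermitian manifold on which a connected Lie group $G$ acts transitively and effectively by holomorphic isometries, with compact isotropy group $K$. Note that $K$ is connected.

A Hermitian manifold is {\em locally homogeneous} if its universal cover $M$ is of this form. We may then take for $G$ the identity component of the group of all holomorphic isometries of $M$, a group which has finitely many components. If the manifold has finite volume, its fundamental group meets $G$ in a lattice, which is cocompact if the manifold is compact. In particular $G$ is unimodular. By a {\em solvmanifold} we mean a compact quotient of a simply connected solvable Lie group by a lattice, with a left-invariant Hermitian structure.

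Let $\fg$ and $\fk$ be the Lie algebras of $G$ and $K$. A bar denotes conjugation in $\fg_\C$. The elements of $\fg_\C$ whose value at the origin has type $(0,1)$ form a complex subalgebra $\fq$ such that
\[\fq+\bar\fq=\fg_\C,\qquad\fq\cap\bar\fq=\fk_\C.\]
We identify the holomorphic tangent space at the origin with $V=\fg_\C/\fq$, and we denote by $\pi$ the representation of $\fq$ on $V$ induced by the bracket. If $\fm^{0,1}$ is any $K$-invariant complement of $\fk_\C$ in $\fq$ and $\fm^{1,0}$ is its conjugate, then $\fg_\C=\fk_\C\oplus\fm^{0,1}\oplus\fm^{1,0}$ and $\fm^{1,0}\simeq V$.

Let $\fr$ be the radical of $\fg$, let $\fn$ be its nilradical, and let $\varphi:\fg\to\fl=\fg/\fr$ be the projection. The Killing form of $\fg$ is negative definite on $\fk$, so that
\begin{equation}\label{kn}
\fq\cap\bar\fq\cap\fn_\C=0.
\end{equation}

\subsection{Lie algebras and lattices}

All modules will be finite dimensional. Recall that $[\fg,\fr]\subset\fn$ and that $\fr_\C$ acts by scalars on each irreducible $\fg_\C$-module. Such a module is therefore an $\fl_\C$-module twisted by a character. For any Lie algebra $\fa$, the ideal $[\fa,\rad\fa]$ acts nilpotently on all modules and trivially on completely reducible ones, and the quotient by this ideal is reductive. A subalgebra is {\em reductive in} $\fa$ if its adjoint action on $\fa$ is completely reducible.

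\begin{theorem}[{\cite[\S3]{O}}]\label{onishchik}
If a complex semisimple Lie algebra $\fa$ is the sum of two subalgebras $\fp,\fp'$ which are reductive in $\fa$, then $\fa=[\fp,\fp]+[\fp',\fp']$.
\end{theorem}

\begin{theorem}[{\cite{Mo}, see also \cite{Ge}}]\label{mostow}
Let $\Gamma$ be a lattice in a connected Lie group $G$. If $N$ is the nilradical of $G$ and $C$ is its largest compact connected semisimple normal subgroup, then $\Gamma\cap NC$ is a lattice in $NC$.
\end{theorem}

\begin{remark}\label{lattices}
Projecting to $NC/C$ and lifting, we obtain a $\Gamma$-invariant lattice in the universal cover of $N$. Hence, by \cite[Chapter II]{Ra}, $\Ad(\Gamma)$ preserves a lattice in $\fn/[\fn,\fn]$ and a lattice in the center $\fz$ of $\fn$. The homomorphism $x\mapsto\log|\det(\Ad(x)|_\fz)|$ vanishes on $\Gamma$, and therefore on $G$. Thus $\tr(\ad_X|_\fz)=0$ for all $X\in\fg$.
\end{remark}

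\section{The Chern curvature of invariant metrics}

An invariant connection on $T^{1,0}M$ is given by a linear map $\Lambda:\fg_\C\to\End(V)$ (see \cite[Chapter X]{KN}). The Chern connection is unitary and its torsion has no $(1,1)$-part, which means that
\[\Lambda(X)=\pi(X),\qquad\Lambda(\bar X)=-\pi(X)^*\qquad\text{for }X\in\fq.\]
Its curvature is
\begin{equation}\label{R}
R(X,Y)=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]),\qquad X,Y\in\fg_\C.
\end{equation}
Let $\{Z_j\}$ be a unitary basis of $\fm^{1,0}$. Since $\sum_j[Z_j,\bar Z_j]$ is purely imaginary, we can fix $H\in\fq$ such that
\begin{equation}\label{H}
\sum_j[Z_j,\bar Z_j]=\bar H-H.
\end{equation}
It follows from \eqref{R} that
\begin{equation}\label{S}
S=\sum_j[\pi(\bar Z_j),\pi(\bar Z_j)^*]+\pi(H)+\pi(H)^*.
\end{equation}
The next three examples will show that our theorems are sharp.

\begin{example}\label{twistor}
Let $M=SO_0(4,1)/U(2)$ be the twistor space of real hyperbolic $4$-space. It has compact quotients. The roots of $\fg_\C$ are $\pm e_1\pm e_2$ (compact) and $\pm e_1,\pm e_2$ (non-compact). Normalize the invariant form so that $e_1,e_2$ are orthonormal, and let $T_\alpha$ be dual to $\alpha$. Choose root vectors with $[E_\alpha,E_{-\alpha}]=T_\alpha$, with $\bar E_\alpha=-E_{-\alpha}$ for compact $\alpha$ and $\bar E_\alpha=E_{-\alpha}$ otherwise. For $\varepsilon>0$ we declare
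\[Z_1=E_{e_1},\qquad Z_2=E_{e_2},\qquad Z_3=\sqrt\varepsilon\,E_{e_1+e_2}\]
to be a unitary basis of $\fm^{1,0}$. Then $H=-\frac12(1-\varepsilon)T_{e_1+e_2}$. The only non-zero values of the operators $\pi(\bar Z_j)$ on this basis are $\pi(\bar Z_1)Z_3\in\C Z_2$ and $\pi(\bar Z_2)Z_3\in\C Z_1$, both of length $\sqrt\varepsilon$. Hence
\[S=\operatorname{diag}(\varepsilon,\varepsilon,-2\varepsilon)-(1-\varepsilon)\operatorname{diag}(1,1,2)=\operatorname{diag}(-1+2\varepsilon,-1+2\varepsilon,-2).\]
Since $M$ contains the rational curve $SO(4)/U(2)$, it is not a Hermitian symmetric space of non-compact type.
\end{example}

\begin{example}\label{six}
Let $\psi$ be a non-trivial holomorphic representation of $SL(2,\C)$ on a space $E$, and consider the real Lie group $G=SL(2,\C)\ltimes E$. We reverse the complex structure of $E$, that is, we set
\[J(X,v)=(iX,-iv),\qquad X\in\fsl(2,\C),\ v\in E.\]
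This structure is integrable, because it is bi-invariant on $\fsl(2,\C)$ and commutes with every $\psi(X)$ on $E$. Choose a Hermitian inner product such that the two summands are orthogonal, the Pauli matrices $P_1,P_2,P_3$ form a unitary basis of the first one, and $SU(2)$ acts unitarily on $E$.

Let $Z_j=\frac1{\sqrt2}(P_j-iJP_j)$ for $j\leq3$. Then $A_j=\pi(\bar Z_j)$ vanishes on $Z_1,Z_2,Z_3$ and equals $\sqrt2\,\psi(P_j)$ on $E^{1,0}$, so it is Hermitian. Moreover $\Lambda$ vanishes on the ideal $E_\C$. By \eqref{R}, the only components of the curvature which can be non-zero are
\[R(Z_j,\bar Z_k)=-[A_j,A_k],\qquad1\leq j,k\leq3.\]
These operators are traceless, vanish for $j=k$, and take values in $E^{1,0}$, which is orthogonal to $Z_1,Z_2,Z_3$. Thus the three Chern-Ricci curvatures vanish. On the other hand $[A_1,A_2]\neq0$, so the metric is not Chern flat. Hermitian Yang-Mills connections of a similar kind on bundles over $SL(2,\C)$ appear in \cite{FY}.

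Let $\mathcal O$ be an order in a quaternion division algebra over $\mathbb Q(i)$. Its elements of norm one form a cocompact lattice in $SL(2,\C)$ (see \cite[Chapter 8]{MR}), which preserves the lattice of $\fsl(2,\C)$ formed by the elements of $\mathcal O$ of trace zero. Hence $G$ has a cocompact lattice when $E=\fsl(2,\C)\oplus\C^{n-6}$, $n\geq6$, with trivial action on the second summand. For $E=\C^2$ we have $n=5$, and $G$ contains the non-cocompact lattice $SL(2,\mathbb Z[i])\ltimes\mathbb Z[i]^2$.
\end{example}

\begin{example}\label{three}
Let $G$ be $\C^3$ with the product
\[(t,b,c)(t',b',c')=(t+t',\,b+e^tb',\,c+e^{-t}c').\]
This solvable group has cocompact lattices \cite{Nk}. We take $z=b+e^t$, $w=\bar b$ and $c$ as local holomorphic coordinates. Left translations are complex affine in these coordinates and preserve
\[g=e^{-F}\big(|dz|^2+|dw|^2\big)+e^F|dc|^2,\qquad F=\log|z-\bar w|^2.\]
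The Chern curvature is $\operatorname{diag}(1,1,-1)\,\partial\bar\partial F$. Since $F_{z\bar z}=F_{w\bar w}=0$ and $F_{z\bar w}\neq0$, we have $S=0$ and $\rho\neq0$.
\end{example}

We now turn to general properties. They are finite dimensional counterparts of familiar facts about holomorphic vector bundles \cite{Ko}. For a complex $\fq$-module $E$ we define the {\em degree} and, if $E\neq0$, the {\em slope} by
\[\deg E=2\re\tr(H|_E),\qquad\mu(E)=\frac{\deg E}{\dim E}.\]
We call $E$ {\em semistable} (resp.\ {\em stable}) if $\mu(F)\leq\mu(E)$ (resp.\ $\mu(F)<\mu(E)$) for every proper non-zero submodule $F$. The degree is additive in exact sequences, so the formal arguments of \cite{HN} apply. A semistable module is an iterated extension of stable modules of the same slope. Every module has a unique decreasing filtration by submodules $E^{\geq a}$, $a\in\R$, such that each $E^{\geq a}/E^{>a}$ is zero or semistable of slope $a$. This {\em Harder-Narasimhan filtration} is preserved by morphisms, its smallest non-zero term contains all submodules of maximal slope, and $(E^*)^{\geq a}$ is the annihilator of $E^{>-a}$.

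By \eqref{H}, $H$ and $\bar H$ have the same trace on any $\fg_\C$-module $E$. For such a module we get
\begin{equation}\label{real}
\deg E=\re\tr(X_0|_E),\qquad\text{where }X_0=H+\bar H\in\fg.
\end{equation}
In particular, an ideal of $\fg_\C$ and its conjugate have the same degree.

\begin{lemma}\label{gauss}
Suppose that $a\leq S\leq b$. Then the non-zero submodules of $V$ have slope at most $b$, and its non-zero quotients have slope at least $a$. If $\mu(V/F)=a$, then $F^\perp$ is a submodule. If $S=0$, the same statements hold for $\End(V)$, with $a=b=0$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto a submodule $F$. From \eqref{S} we obtain $\tr S=\deg V$ and
\[\tr(PS)=\deg F+\sum_j|P\,\pi(\bar Z_j)(\I-P)|^2.\]
This gives both inequalities. If $\mu(V/F)=a$, the last sum vanishes and $F^\perp$ is invariant under $\fm^{0,1}$. It is also invariant under $\fk$, which acts by skew-Hermitian operators. For $\End(V)$ with the induced inner product, the right-hand side of \eqref{S} becomes $[S,\cdot\,]$, and the same proof works.
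\end{proof}

The next proof uses the variational argument of King \cite{Ki} for quiver representations.

\begin{lemma}\label{tensor}
If $E$ and $F$ are semistable, then $E\otimes F$ is semistable of slope $\mu(E)+\mu(F)$. Consequently, for arbitrary modules, any morphism $E\otimes F\to U$ maps $E^{\geq a}\otimes F^{\geq b}$ into $U^{\geq a+b}$.
\end{lemma}

\begin{proof}
We may assume that $E$ and $F$ are stable. Grade each module by letting $E_a$ be the sum of the generalized eigenspaces of $H$ whose eigenvalue has real part $a/2$, and let $\delta$ act on $E_a$ as multiplication by $a$. Submodules are graded and their degree is the trace of $\delta$. Fix a basis $\{A_j\}$ of $\fq$ which is homogeneous for the grading of the adjoint module.

We claim that a stable module $E$ of slope $\mu$ has an inner product for which
\begin{equation}\label{king}
\sum_j[A_j,A_j^*]+\delta=\mu\I.
\end{equation}
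Start with an inner product making the $E_a$ orthogonal. For $x\in GL(E)$ commuting with $\delta$, put
\[\Phi(x)=\sum_j|xA_jx^{-1}|^2+2\sum_a(a-\mu)\log|\det(x|_{E_a})|.\]
This function is invariant under multiplication of $x$ by scalars and, on the left, by unitary maps. It is therefore enough to consider $x=e^{ts}$ with $t\geq0$, where $s$ is Hermitian and traceless, commutes with $\delta$, and has norm one.

The function $t\mapsto\Phi(e^{ts})$ is a non-negative combination of exponentials plus $2t\tr((\delta-\mu)s)$, so it is convex. Let $c_1<\dots<c_r$ be the eigenvalues of $s$ and let $F_i$ be the sum of its first $i$ eigenspaces. If some $F_i$ is not a submodule, the function grows exponentially. Otherwise stability gives
\[\tr((\delta-\mu)s)=\sum_{i<r}(c_{i+1}-c_i)(\mu\dim F_i-\deg F_i)>0.\]
In both cases $\Phi(e^{ts})\to+\infty$. By convexity and compactness of the set of such $s$, we have $\Phi(e^{ts})>\Phi(\I)$ for all $t$ beyond a bound independent of $s$. Hence $\Phi$ attains its minimum at some $x$. The vanishing of its differential at $x$ is \eqref{king} for the operators $xA_jx^{-1}$, which proves the claim.

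With these inner products, $E\otimes F$ satisfies \eqref{king} with constant $\mu(E)+\mu(F)$. Taking the trace on a submodule, as in Lemma \ref{gauss}, shows that it is semistable.
\end{proof}

\section{Invariant metrics with negative second Chern-Ricci curvature}

The purpose of this section is to show that, in the presence of a lattice, a pinching condition on $S$ forces $M$ to be symmetric.

\begin{theorem}\label{negative}
Let $M=G/K$ be a homogeneous Hermitian manifold such that $G$ contains a lattice. If $-2c\leq S\leq-c$ for some $c>0$, then $G$ is semisimple and $M$ is a Hermitian symmetric space of non-compact type. In particular the metric is K\"ahler.
\end{theorem}

The main step is the semisimplicity of $G$. The use of stability of the tangent bundle for this purpose goes back to Nadel \cite{Nd}, in the K\"ahler-Einstein case. We rescale the metric so that $c=1$. By Lemma \ref{gauss},
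\begin{equation}\label{slopes}
V^{>-1}=0,\quad\text{and every non-zero quotient of $V$ has slope at least $-2$.}
\end{equation}
Any $\fl_\C$-module is a $\fq$-module through $\varphi$. We first describe its Harder-Narasimhan filtration, following the construction of the canonical parabolic reduction in \cite{AB}.

\begin{lemma}\label{xi}
There are a Cartan subalgebra $\ft=\bar\ft$ of $\fl_\C$ and an element $\xi\in\ft$, on which all roots are real, with the following property. For every $\fl_\C$-module $U$, the submodule $U^{\geq a}$ is the sum of the eigenspaces of $\xi$ with eigenvalue at least $a$. Moreover $\varphi(\fq)\subset\fl_\C^{\geq0}$, and $|\alpha(\xi)|\leq2$, $|\alpha(\bar\xi)|\leq2$ for every root $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\fl\neq0$. Put $\fb=\fl_\C^{\geq0}$ and $\fu=\fl_\C^{>0}$. By Lemma \ref{tensor}, $[\fl_\C^{\geq a},\fl_\C^{\geq b}]\subset\fl_\C^{\geq a+b}$. Thus $\fb$ is a subalgebra and $\fu$ is a subalgebra of nilpotent elements, so $\fu$ lies in the nilradical of a Borel subalgebra. The Killing form identifies $\fl_\C$ with its dual, whence $\fb=\fu^\perp$. It follows that $\fb$ is parabolic with nilradical $\fu$. As $\varphi(\fq)$ normalizes $\fb$, it is contained in $\fb$.

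The intersection $\fb\cap\bar\fb$ contains a Cartan subalgebra $\ft=\bar\ft$ of $\fl_\C$ (see \cite{W}). Write $\fb=\fe\oplus\fu$, where $\fe$ is the Levi factor containing $\ft$. Let $H_0$ be the component of $\varphi(H)$ in the center of $\fe$, and define $\xi$ in this center by $\alpha(\xi)=2\re\alpha(H_0)$ for all roots $\alpha$.

Let $E$ be an irreducible $\fe$-submodule of an $\fl_\C$-module, regarded as a $\fq$-module through $\fq\to\fb/\fu=\fe$. Then $\xi$ acts on $E$ as the scalar $\mu(E)$. Since $\fb/\fu$ is semistable of slope zero, Lemma \ref{tensor} applied to the action $\fe\otimes E\to E$ shows that each $E^{\geq a}$ is $\fe$-invariant. Hence $E$ is semistable.

The semistable module $\fl_\C^{\geq a}/\fl_\C^{>a}$ is a direct sum of such modules $E$, so $\xi$ acts on it as $a$. In particular $\xi$ has positive eigenvalues on $\fu$. For any $U$, the filtration by eigenvalues of $\xi$ is therefore $\fb$-invariant, and its quotient of index $a$ is semistable of slope $a$. By uniqueness it is the Harder-Narasimhan filtration.

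Finally, $\fl_\C/\fb$ is a quotient of $V$, so the least eigenvalue of $\ad_\xi$ is at least $-2$ by \eqref{slopes}. The spectrum of $\ad_\xi$ is symmetric about $0$ and coincides with that of $\ad_{\bar\xi}$.
\end{proof}

\begin{lemma}\label{weights}
Every irreducible $\fl_\C$-module $U$ contains a weight vector $u\neq0$ such that, for each $\eta\in\{\xi,\bar\xi\}$, one of the following holds:
\begin{enumerate}
\item[(i)] the eigenvalue of $\eta$ on $u$ is greater than $-1$;
\item[(ii)] $u=Yv$, where $Y\in\fl_\C$ and $v\in U$ satisfy $[\eta,Y]=-2Y$ and $\eta v=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear if $U$ is trivial. Otherwise let $\Pi$ be the convex hull of the weights of $U$. The polytope $\{p\in\Pi:p(\xi)=p(\bar\xi)\}$ contains $0$, so it has a vertex $p$ with $p(\xi)=p(\bar\xi)\geq0$. Since we have imposed at most one linear equation, $p$ lies on an edge of $\Pi$. The weights on an edge form an unbroken root string. Hence $p=w+s\alpha$, where $\alpha$ is a root, $w$ and $w+\alpha$ are weights, and $0\leq s\leq\frac12$.

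Choose a vector $v$ of weight $w+\alpha$ and a root vector $Y$ for $-\alpha$ such that $u=Yv\neq0$. By Lemma \ref{xi}, $w(\eta)\geq-s\alpha(\eta)\geq-1$. If $w(\eta)=-1$ then $\alpha(\eta)=2$, and (ii) holds.
\end{proof}

\begin{proposition}\label{semisimple}
The Lie algebra $\fg$ is semisimple.
\end{proposition}

\begin{proof}
Suppose that $\fr\neq0$, so that the center $\fz$ of $\fn$ is non-zero. Identify $\fl$ with a Levi subalgebra, and let $X_1$ be the $\fr$-component of the element $X_0$ in \eqref{real}. Since $[\fg,\fr]\subset\fn$, the radical acts on $\fz$ by $\fg$-endomorphisms. By Remark \ref{lattices}, $X_1$ has trace zero on $\fz$. Hence there is a minimal ideal $\fw\subset\fz$ of $\fg$ on which the eigenvalues of $X_1$ have a common real part $t\geq0$. By Schur's lemma and \eqref{real}, $\fw_\C$ is a direct sum of irreducible $\fl_\C$-modules twisted by characters of degree $t$.

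\smallskip

\noindent\underline{Claim}: if $u\in\fw_\C$ is an eigenvector of $\xi$ which satisfies (i) or (ii) of Lemma \ref{weights} for $\eta=\xi$, with $v\in\fw_\C$, then $u\in\fq$.

\smallskip

In case (i), Lemma \ref{xi} and $t\geq0$ give $u\in\fw_\C^{>-1}$, so the image of $u$ in $V$ is zero by \eqref{slopes}.

In case (ii), let $F$ be the kernel of the surjection $V\to\fl_\C/\fl_\C^{>-2}$. It contains the image of $\fr_\C$. Since $\mu(V/F)=-2$, Lemma \ref{gauss} shows that $F^\perp$ is a submodule. Choose $Z\in\fg_\C$ with class in $F^\perp$ and with $\varphi(Z)\in Y+\fl_\C^{>-2}$. By case (i) we have $v\in\fq$. Hence the class of $[Z,v]\in\fw_\C$ lies in $F\cap F^\perp=0$, that is, $[Z,v]\in\fq$. But $[Z,v]-u$ is a sum of eigenvectors of $\xi$ in $\fw_\C$ with eigenvalues greater than $-1$, and these belong to $\fq$. The claim follows.

\smallskip

Now apply Lemma \ref{weights} to an irreducible $\fl_\C$-submodule of $\fw_\C$. The condition on $u$ for $\bar\xi$ is the condition on $\bar u$ for $\xi$. By the claim, both $u$ and $\bar u$ lie in $\fq$, which contradicts \eqref{kn}.
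\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
We now have $\fg=\fl$. Lemma \ref{xi} and \eqref{slopes} give
\[\fq\subset\fg_\C^{\geq0}\subset\fg_\C^{>-1}\subset\fq,\]
so these spaces coincide. Then $\ft\subset\fq\cap\bar\fq=\fk_\C$. The roots are imaginary on $\ft\cap\fg$, and therefore $\bar\xi=-\xi$. Denoting by $\fg_a$ the eigenspaces of $\ad_\xi$ in $\fg_\C$, we obtain
\[\fk_\C=\fg_0,\qquad\fm^{1,0}=\sum_{-2\leq a\leq-1}\fg_a,\qquad\fm^{0,1}=\sum_{1\leq a\leq2}\fg_a.\]
Let $F$ be the image of $\fg_\C^{>-2}$ in $V$. The operators in $\pi(\fm^{0,1})$ vanish on $F$ and take values in $F$. Either $F=V$ or $\mu(V/F)=-2$, so $F^\perp$ is a submodule. Hence $\pi(\fm^{0,1})=0$. Thus $[\fm^{1,0},\fm^{0,1}]$ lies in $\fq$, and by conjugation it lies in $\fk_\C$.

The Killing form $B$ pairs $\fm^{1,0}$ with $\fm^{0,1}$ non-degenerately. For $Z,Z',W\in\fm^{1,0}$ we have $[Z,Z']\in\fm^{1,0}$ and $B([Z,Z'],\bar W)=B(Z,[Z',\bar W])=0$, so $[Z,Z']=0$. Therefore $(\fg,\fk)$ is a symmetric pair and $M$ is Hermitian symmetric. Its Ricci operator $S$ is negative, so it is of non-compact type.
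\end{proof}

\begin{corollary}\label{cor-negative}
A locally homogeneous Hermitian manifold of finite volume with $-2c\leq S\leq-c$, $c>0$, is locally Hermitian symmetric. In particular, every compact locally homogeneous second Chern-Einstein manifold with negative Einstein constant is a quotient of a bounded symmetric domain, and its metric is K\"ahler-Einstein.
\end{corollary}

\begin{remark}
Letting $\varepsilon\to0$ in Example \ref{twistor}, we see that $2$ cannot be replaced by any larger number. The solvable examples in \cite{ACS} show that the lattice cannot be omitted from Theorem \ref{negative}.
\end{remark}

\section{Invariant metrics with vanishing Chern-Ricci curvatures}

We now study the conditions $\rho=0$ and $S=0$. We will show that Example \ref{six} has the least possible dimension and that it has no solvable analogue. No assumption on the third Chern-Ricci curvature is needed.

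\begin{theorem}\label{zero}
Let $M=G/K$ be a homogeneous Hermitian manifold of complex dimension $n$, with $G$ unimodular, $\rho=0$ and $S=0$. Then $M$ is Chern flat in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is solvable;
\item[(ii)] $n\leq4$;
\item[(iii)] $n=5$ and $G$ contains a cocompact lattice.
\end{enumerate}
\end{theorem}

The proof is divided into several steps, in all of which $G$ is unimodular, $\rho=0$ and $S=0$. We begin with a consequence of $S=0$.

\begin{lemma}\label{reducible}
The Lie algebra $\fh=\pi(\fq)$ is reductive, and $V$ is an orthogonal direct sum of irreducible submodules.
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}, $V$ and $\End(V)$ are semistable of slope zero, and in both of them a submodule of degree zero has an invariant orthogonal complement.

Let $F$ be the smallest non-zero term of the Harder-Narasimhan filtration of $\fg_\C$, and suppose that $\mu(F)>0$. Then $F\subset\fq$. The bracket induces a morphism $V\otimes F\to\fg_\C/F$, which vanishes by Lemma \ref{tensor}, so $F$ is an ideal. By \eqref{real}, $\mu(\bar F)=\mu(F)$ and hence $\bar F=F$. Thus $\fk$ contains a non-zero ideal of $\fg$, contrary to effectiveness. Therefore $\mu(F)\leq0$. Since $\fg$ is unimodular we have $\deg\fg_\C=0$, so $\fg_\C$ is semistable of slope zero. The same holds for $\fq$, because $\deg\fq=-\deg V=0$.

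Now $\fh$ is a quotient of $\fq$ and a submodule of $\End(V)$, so $\deg\fh=0$. Let $\fu=[\fh,\rad\fh]$ and suppose that $\fu\neq0$. The Lie algebra $\fh/\fu$ is reductive, hence unimodular, so $\deg\fu=0$ and $\fu$ is semistable. The submodule $\fu V\subset V$ is a quotient of $\fu\otimes V$, so it has degree zero and admits an invariant complement $V'$. Then $\fu V'\subset\fu V\cap V'=0$, which gives $\fu V=\fu(\fu V)$. This is impossible since $\fu$ acts nilpotently. Hence $\fh$ is reductive.

Let $C\neq0$ be central in $\fh$. The line $\C C\subset\End(V)$ is a trivial submodule, so its orthogonal complement is invariant. For $A\in\fh$, the image of $[A,\cdot\,]$ is then orthogonal to $C$, which means that $[A^*,C]=0$. Taking $A=C$ we see that $C$ is normal. Thus the center of $\fh$ acts semisimply, and $V$ is completely reducible. Every submodule is then a direct summand, so it has degree zero and its orthogonal complement is invariant.
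\end{proof}

By \eqref{R}, the condition $\rho=0$ says that $\tau=\tr\Lambda$ is a character of $\fg_\C$. Let $G_\C$ be the simply connected complex Lie group with Lie algebra $\fg_\C$.

\begin{lemma}\label{global}
For every $x\in G_\C$, the subalgebra $\fq\cap\Ad(x)\bar\fq$ is conjugate to $\fk_\C$.
\end{lemma}

\begin{proof}
By unimodularity, $\bigwedge^{2n}\fg_\C^*\simeq\bigwedge^{\dim\fk}\fg_\C$ as $G_\C$-modules. The Killing form induces an invariant quadratic form $\beta$ on this space. Let $\nu\in\bigwedge^n\fg_\C^*$ be the product of a basis of the annihilator of $\fq$, and consider the holomorphic function
\[f(x)=\beta(\nu\wedge x\bar\nu),\qquad x\in G_\C.\]
The form $\nu\wedge\bar\nu$ corresponds to a generator of $\bigwedge^{\dim\fk}\fk_\C$. As the Killing form is non-degenerate on $\fk_\C$, we have $f(1)\neq0$.

For $X\in\fq$ and $Y\in\bar\fq$ we have $X\nu=-\tau(X)\nu$ and $Y\bar\nu=\tau(Y)\bar\nu$. Hence
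\[f(\exp X\exp Y)=e^{2\tau(X)+2\tau(Y)}f(1).\]
Thus $f/f(1)$ agrees near the identity, and therefore everywhere, with the character of $G_\C$ whose differential is $2\tau$. In particular $f$ has no zeros, so $\fq+\Ad(x)\bar\fq=\fg_\C$ for all $x$.

Let $Q,\bar Q$ be the connected subgroups with Lie algebras $\fq,\bar\fq$. All double cosets $Qx\bar Q$ are open, so $G_\C=Q\bar Q$. If $x=x_1x_2$ with $x_1\in Q$ and $x_2\in\bar Q$, then $\fq\cap\Ad(x)\bar\fq=\Ad(x_1)\fk_\C$.
\end{proof}

\begin{lemma}\label{p}
The subalgebra $\fp=\varphi(\fq)$ is reductive in $\fl_\C$. Consequently, every irreducible $\fg_\C$-module is completely reducible as a $\fq$-module.
\end{lemma}

\begin{proof}
By Lemma \ref{reducible}, some submodule $V'\subset V$ projects isomorphically onto $\fl_\C/\fp$, and this module is completely reducible. Suppose that $0\neq x\in[\fp,\rad\fp]$. Then $x$ is nilpotent and acts trivially on $\fl_\C/\fp$. By the Jacobson-Morozov theorem there are $h,y\in\fl_\C$ with
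\[[h,x]=2x,\qquad[h,y]=-2y,\qquad[x,y]=h.\]
Lift $x$ to $\tilde x\in\fq$, and lift $y$ to an element $\tilde y\in\fg_\C$ whose class lies in $V'$. Since $\tilde x$ acts trivially on $V'$, the commutator $\tilde h=[\tilde x,\tilde y]$ belongs to $\fq$. Its trace on $\fg_\C$ is zero, and so is its trace $\tau(\tilde h)$ on $V$. Hence its trace on $\fq$ is zero.

Filter $\fg_\C$ by ideals so that the top quotient is $\fl_\C$ and the other quotients are irreducible. On each quotient $U$, the element $\tilde h$ acts as $h$, and $\tilde x$ acts as $x$ plus a scalar. The subspace $U'\subset U$ induced by $\fq$ is therefore invariant under $h$ and $x$. For $j>0$, the operator $x^j$ maps the $(-j)$-eigenspace of $h$ in $U$ isomorphically onto the $j$-eigenspace. Thus
\[0=\tr(\ad_{\tilde h}|_\fq)=\sum_U\sum_{j>0}j\,(\dim U'_j-\dim U'_{-j})\]
is a sum of non-negative terms, all of which must vanish. For $U=\fl_\C$ we have $U'=\fp$, and we find that $\ad_x^2$ maps $\fp_{-2}$ onto $\fp_2$. As $\ad_x^2y=-2x$, it follows that $y\in\fp$. Then $h=[x,y]\in[\fp,\rad\fp]$ is nilpotent, a contradiction. So $\fp$ is a reductive Lie algebra.

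A central element of $\fp$ acts trivially on $\fp$ and semisimply on $\fl_\C/\fp$. Its nilpotent part $x$ therefore satisfies $\ad_x^2=0$, and the Jacobson-Morozov theorem gives $x=0$. Hence the center of $\fp$ consists of semisimple elements, and $\fp$ acts completely reducibly on every $\fl_\C$-module. Twisting by a character does not affect this property.
\end{proof}

We can now give a criterion for flatness. Let $\fc$ be the center of $\fh$.

\begin{proposition}\label{criterion}
If $\fh=\pi(\fk_\C)+\fc$, then $M$ is Chern flat.
\end{proposition}

\begin{proof}
Write $V=\bigoplus V_a$ as in Lemma \ref{reducible}. The algebra $\fc$ acts by scalars on each $V_a$, so $V_a$ is irreducible under $K$. By hypothesis we may choose $\fm^{0,1}$ inside $\pi^{-1}(\fc)$. In a unitary basis $\{Z_j\}$ of $\fm^{1,0}$ adapted to the decomposition, we then have
\[\pi(\bar Z_k)Z_j=c_{jk}Z_j,\qquad c_{jk}\in\C.\]

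Each $V_a$ is a $\fq$-subquotient of a composition factor $U$ of the $\fg_\C$-module $\fg_\C$. By Lemma \ref{p} it is a direct summand of $U$. Restricting the action of $\fg_\C$ on $U$ to this summand and projecting back onto it, we obtain a linear map $A:\fg_\C\to\bigoplus\End(V_a)$ such that
\[A(X)=\pi(X),\qquad A([X,Y])=[\pi(X),A(Y)]\qquad\text{for }X\in\fq,\ Y\in\fg_\C.\]
Fix $j,k$ and put $D=[\bar Z_k,Z_j]$. The operators $\Lambda(Z_j)$ and $\Lambda(\bar Z_k)$ are scalar on each $V_a$. Hence $A(D)=0$ and $R(Z_j,\bar Z_k)=\Lambda(D)$. Since $\Lambda-A$ vanishes on $\fq$, we get
\[R(Z_j,\bar Z_k)=(\Lambda-A)(D)=c_{jk}\,(\Lambda-A)(Z_j).\]

Suppose that $R(Z_j,\bar Z_k)\neq0$. Its adjoint $R(Z_k,\bar Z_j)$ is also non-zero, so $c_{jk}c_{kj}\neq0$. The scalar by which $\fm^{0,1}$ acts on a given $V_a$ is a $K$-invariant linear form, so it vanishes on all non-trivial irreducible $K$-summands of $\fm^{0,1}$. Therefore $Z_j$ and $Z_k$ are fixed by $K$. We have
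\[D=c_{jk}Z_j-\overline{c_{kj}}\,\bar Z_k\pmod{\fk_\C},\]
so that $[D,\fk_\C]=0$ and $[D,Z_j]=-\overline{c_{kj}}\,D$. For $x=\exp\big(D/(c_{jk}\overline{c_{kj}})\big)$ it follows that
\[\Ad(x)Z_j=Z_j-c_{jk}^{-1}D\in\fq.\]
Thus $\fq\cap\Ad(x)\bar\fq$ contains $\Ad(x)(\fk_\C\oplus\C Z_j)$, which contradicts Lemma \ref{global}.
\end{proof}

If $G$ is solvable then $\fh=\fc$, and case (i) of the theorem follows. For the other cases we need to locate the semisimple part of $\fq$. Let $\fk_s=[\fk,\fk]_\C$, let $\fq_s$ be a Levi subalgebra of $\fq$ containing $\fk_s$, and put
\[\fp_s=[\fp,\fp],\qquad\fd=\fp_s\cap\bar\fp_s.\]
Note that $\varphi$ maps $\fq_s$ isomorphically onto $\fp_s$, and that $\pi(\fq_s)=[\fh,\fh]$.

\begin{lemma}\label{d}
We have $\fl_\C=\fp_s+\bar\fp_s$ and $\dim(\fl_\C/\fp_s)\leq n$. Moreover, $\varphi(\fk_s)$ is a Levi subalgebra of $\fd$, and every simple ideal of $\fd$ is invariant under conjugation.
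\end{lemma}

\begin{proof}
The first equality follows from $\fl_\C=\fp+\bar\fp$, Lemma \ref{p} and Theorem \ref{onishchik}.

An element of $\fp$ lies in $\fp_s$ if and only if its trace on every $\fp$-submodule of $\fl_\C$ is zero. These traces are imaginary on $\varphi(\fk)$. Hence $\fp_s\cap\varphi(\fk_\C)$ is invariant under conjugation, and so it is contained in $\fd$. This gives $\dim(\fq_s\cap\fk_\C)\leq\dim\fd$, and therefore
\[n=\dim(\fq/\fk_\C)\geq\dim\fp_s-\dim\fd=\dim(\fl_\C/\fp_s).\]

By Malcev's theorem there is $x\in\exp\fn_\C$ such that $\fq_s$ and $\Ad(x)\bar\fq_s$ lie in the same Levi subalgebra of $\fg_\C$. Then $\varphi$ maps $\fq_s\cap\Ad(x)\bar\fq_s$ isomorphically onto $\fd$. By Lemma \ref{global}, $\fd$ embeds in $\fk_\C$, so its semisimple subalgebras have dimension at most $\dim\fk_s$. Thus $\varphi(\fk_s)\subset\fd$ is a Levi subalgebra. A simple ideal of $\fd$ is then an ideal of $\varphi(\fk_s)$, so it is the complexification of a simple ideal of the compact Lie algebra $\varphi(\fk)$.
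\end{proof}

\begin{lemma}\label{small}
Suppose that $n\leq5$ and $\fq_s\neq\fk_s$. Then $\fl$ has an ideal $\fa\simeq\fsl(2,\C)$, with complexification $\fa_\C=\fb\oplus\bar\fb$ the sum of two simple ideals, such that
\[\fb\cap\fp_s=0,\qquad\fp_s=\bar\fb+\varphi(\fk_s),\qquad\fa_\C\cap\varphi(\fk_s)=0.\]
\end{lemma}

\begin{proof}
Let $\fl_0$ be the largest ideal of $\fl_\C$ contained in $\fp_s$, and let $\fl_1$ be the complementary ideal. Then $\fp_s=\fl_0\oplus\fp_1$ with $\fp_1\subset\fl_1$. If $\fl_1=0$, then $\fp_s=\fd=\varphi(\fk_s)$, which we have excluded.

The semisimple algebra $\fp_1$ acts faithfully and orthogonally on its orthogonal complement in $\fl_1$, whose dimension is at most $5$. So $\fp_1$ is $0$, $\fso_3$, $\fso_4$ or $\fso_5$, and $\dim\fl_1$ is respectively at most $5$, between $6$ and $8$, between $10$ and $11$, or equal to $15$. A copy of $\fso_4$ in $\fsl_3\oplus\fsl_2$ contains the ideal $\fsl_2$, so that pair does not occur. The remaining possibilities for $(\fl_1,\fp_1)$ are
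\[(\fsl_2,0),\qquad(\fsl_3,\fp_1)\text{ with }\dim\fp_1=3,\qquad(\fso_{m+1},\fso_m)\text{ with }m=3,4,5.\]
In the last case $\fp_1$ is the stabilizer of a non-isotropic vector of $\C^{m+1}$.

Suppose that $\bar\fl_1=\fl_1$, so that $\fl_1=\fp_1+\bar\fp_1$. This is impossible in the first two cases for dimension reasons. In the last case, let $\fp_1$ and $\bar\fp_1$ be the stabilizers of $v$ and $v'$. The map $X\mapsto(Xv,Xv')$ from $\fso_{m+1}$ to $v^\perp\oplus v'^\perp$ would be surjective. It is not, either because $v$ and $v'$ are proportional, or else because of the non-trivial relation $\langle Xv,v'\rangle+\langle v,Xv'\rangle=0$.

Hence some simple ideal $\fb$ of $\fl_1$ satisfies $\bar\fb\subset\fl_0$. If $\fl_1=\fb$, then $\fl_1\subset\bar\fp_s$, so $\fp_1$ is an ideal of $\fd$ with $\fp_1\cap\bar\fp_1=0$. By Lemma \ref{d} this forces $\fp_1=0$. We are left with $(\fsl_2,0)$ and $(\fso_4,\fso_3)$. In both cases $\fb\simeq\fsl_2$, $\fb\cap\fp_s=0$, and $\fp_s$ has codimension $3$, so that $\dim\fd=\dim\fp_s-3$.

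Put $\fa=(\fb\oplus\bar\fb)\cap\fl$. We have $\fa_\C\cap\fp_s=\bar\fb$ and $\fa_\C\cap\bar\fp_s=\fb$, so $\fa_\C\cap\fd=0$. Counting dimensions, $\fp_s=\bar\fb+\fd$ and $\fd\simeq\fp_s/\bar\fb$. Thus $\fd$ is semisimple, and it equals $\varphi(\fk_s)$ by Lemma \ref{d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
It remains to prove (ii) and (iii). Assume that $n\leq5$ and that $M$ is not Chern flat. By Proposition \ref{criterion}, $\pi(\fq_s)\neq\pi(\fk_s)$. Hence Lemma \ref{small} applies, and the ideal $\fs$ of $\fq_s$ with $\varphi(\fs)=\bar\fb$ acts non-trivially on $V$. It acts trivially on $\fl_\C/\fp$ and on $\fr_\C/\fn_\C$, so it acts non-trivially on some composition factor of the $\fg_\C$-module $\fn_\C$. Identifying $\fl$ with a Levi subalgebra of $\fg$, we conclude that $[\fa,\fn]\neq0$.

The subspace $\fa+\fn$ is an ideal of $\fg$. By \eqref{kn}, $\varphi$ embeds $\fk\cap(\fa+\fn)$ in $\fa$. Its image is abelian, since $\fa_\C\cap\varphi(\fk_s)=0$, and it consists of elliptic elements. So it has dimension at most one, and
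\begin{equation}\label{count}
10\geq2n=\dim(\fg/\fk)\geq\dim(\fa+\fn)-1=5+\dim\fn.
\end{equation}
The non-trivial irreducible real representations of $\fsl(2,\C)$ of dimension at most $5$ are $\C^2$ and $\R^{3,1}$. Hence $\dim\fn\geq4$ and $n=5$, which proves (ii).

Moreover $\fn=W\oplus\fn_0$, where $W$ is one of these two representations and $\fn_0$ is a trivial $\fa$-module of dimension at most one. An element of $\fn_0$ acts on $W$ by a nilpotent $\fa$-endomorphism, so $[\fn_0,W]=0$. Since $W$ does not occur in $\bigwedge^2W$, we have $[\fn,\fn]\subset\fn_0$.

Suppose that $W=\R^{3,1}$. Then $\bigwedge^2W$ is irreducible of dimension $6$, so $\fn$ is abelian. Identify $W$ with the space of Hermitian tensors in $W_\C=\C^2\otimes\overline{\C^2}$, with $\bar\fb$ acting on the second factor. Since $\fs=[\fs,\fs]\subset(\fa+\fn)_\C$, the algebra $\fs$ acts on $W_\C$ as $\bar\fb$ does. Therefore $\fq\cap W_\C=F\otimes\overline{\C^2}$ for a subspace $F\subset\C^2$. For $v\in F$ the real vector $v\otimes\bar v$ lies in $\fq$, so $F=0$ by \eqref{kn}. On the other hand, $\fb\cap\fp$ is an ideal of $\fp$ meeting $\fp_s$ trivially, so it is an abelian subalgebra of $\fb$ and has dimension at most one. Thus $n\geq\dim W_\C+\dim(\fl_\C/\fp)\geq4+2$, a contradiction.

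Hence $W=\C^2$. Suppose finally that $\Gamma$ is a cocompact lattice, and write $G=\Omega\Gamma$ with $\Omega$ compact. We conclude as in Godement's compactness criterion. By Remark \ref{lattices}, $\Gamma$ preserves a lattice $\Delta$ in $\fn/[\fn,\fn]$. This space contains $W$ as a $G$-submodule, namely the image of the ideal $[\fa+\fn,\fn]$. The group $G$ acts trivially on the quotient by $W$. Indeed, if that quotient is non-zero then it is a line and $\dim\fn=5$, so \eqref{count} gives $\fg=\fa+\fn+\fk$, and each summand acts trivially on it.

The image of $G$ in $GL(W)$ is unbounded, so some $\gamma\in\Gamma$ acts non-trivially on $W$. Then $(\gamma-1)\Delta$ contains a non-zero vector $X\in\Delta\cap W$. The orbit $G\cdot X$ lies in $\Omega\cdot(\Delta\setminus\{0\})$, so it is bounded away from $0$. This is impossible, because $SL(2,\C)$ is transitive on $\C^2\setminus\{0\}$. This proves (iii).
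\end{proof}

\begin{remark}
Example \ref{three} shows that the hypothesis $\rho=0$ cannot be dropped, even for solvmanifolds of dimension three. Example \ref{six} with $E=\C^2$ shows that (ii) fails for $n=5$, and that compactness in (iii) cannot be weakened to finite volume.
\end{remark}

Combining Theorem \ref{zero} with Example \ref{six}, we obtain the answer to \cite[Question 4.3]{NZ}.

\begin{corollary}\label{cor-zero}
A compact locally homogeneous Hermitian manifold with vanishing first and second Chern-Ricci curvatures is Chern flat if its complex dimension is at most $5$, or if it is a solvmanifold. For every $n\geq6$ there is a compact Lie-Hermitian manifold of complex dimension $n$ whose three Chern-Ricci curvatures vanish and which is not Chern flat.
\end{corollary}

\begin{thebibliography}{99}\frenchspacing

\bibitem{AK} {\sc D. V. Alekseevskii, B. N. Kimel'fel'd}, Structure of homogeneous Riemann spaces with zero Ricci curvature, \textit{Funct. Anal. Appl.} {\bf 9} (1975), 97--102.

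\bibitem{ACS} {\sc D. Angella, S. Calamai, C. Spotti}, Remarks on Chern-Einstein Hermitian metrics, \textit{Math. Z.} {\bf 295} (2020), 1707--1722.

\bibitem{AP} {\sc D. Angella, F. Pediconi}, On cohomogeneity one Hermitian non-K\"ahler metrics, arXiv:2010.08475.

\bibitem{AB} {\sc M. F. Atiyah, R. Bott}, The Yang-Mills equations over Riemann surfaces, \textit{Philos. Trans. Roy. Soc. London Ser. A} {\bf 308} (1983), 523--615.

\bibitem{BL} {\sc C. B\"ohm, R. A. Lafuente}, Non-compact Einstein manifolds with symmetry, \textit{J. Amer. Math. Soc.} {\bf 36} (2023), 591--651.

\bibitem{B} {\sc W. M. Boothby}, Hermitian manifolds with zero curvature, \textit{Michigan Math. J.} {\bf 5} (1958), 229--233.

\bibitem{BP} {\sc K. Broder, A. Pulemotov}, Hermitian metrics with vanishing second Chern Ricci curvature, arXiv:2309.10295.

\bibitem{FY} {\sc T. Fei, S.-T. Yau}, Invariant solutions to the Strominger system on complex Lie groups and their quotients, \textit{Comm. Math. Phys.} {\bf 338} (2015), 1183--1195.

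\bibitem{GI} {\sc P. Gauduchon, S. Ivanov}, Einstein-Hermitian surfaces and Hermitian Einstein-Weyl structures in dimension 4, \textit{Math. Z.} {\bf 226} (1997), 317--326.

\bibitem{Ge} {\sc A. Geng}, When are radicals of Lie groups lattice-hereditary?, \textit{New York J. Math.} {\bf 21} (2015), 321--331.

\bibitem{HN} {\sc G. Harder, M. S. Narasimhan}, On the cohomology groups of moduli spaces of vector bundles on curves, \textit{Math. Ann.} {\bf 212} (1975), 215--248.

\bibitem{Ki} {\sc A. D. King}, Moduli of representations of finite dimensional algebras, \textit{Quart. J. Math. Oxford} {\bf 45} (1994), 515--530.

\bibitem{Ko} {\sc S. Kobayashi}, \textit{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{KN} {\sc S. Kobayashi, K. Nomizu}, \textit{Foundations of differential geometry}, vol. II, Interscience, 1969.

\bibitem{MR} {\sc C. Maclachlan, A. W. Reid}, \textit{The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.

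\bibitem{Mo} {\sc G. D. Mostow}, Arithmetic subgroups of groups with radical, \textit{Ann. of Math.} {\bf 93} (1971), 409--438.

\bibitem{Nd} {\sc A. M. Nadel}, Semisimplicity of the group of biholomorphisms of the universal covering of a compact complex manifold with ample canonical bundle, \textit{Ann. of Math.} {\bf 132} (1990), 193--211.

\bibitem{Nk} {\sc I. Nakamura}, Complex parallelisable manifolds and their small deformations, \textit{J. Differential Geom.} {\bf 10} (1975), 85--112.

\bibitem{NZ} {\sc L. Ni, F. Zheng}, A classification of locally Chern homogeneous Hermitian manifolds, arXiv:2301.00579.

\bibitem{O} {\sc A. L. Onishchik}, Decompositions of reductive Lie groups, \textit{Math. USSR-Sb.} {\bf 9} (1969), 515--554.

\bibitem{P} {\sc F. Podest\`a}, Homogeneous Hermitian manifolds and special metrics, \textit{Transform. Groups} {\bf 23} (2018), 1129--1147.

\bibitem{QT} {\sc X. Qin, Y. Tian}, Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples, preprint 2026, arXiv:2609.25762.

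\bibitem{Ra} {\sc M. S. Raghunathan}, \textit{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{W} {\sc J. A. Wolf}, The action of a real semisimple group on a complex flag manifold I, \textit{Bull. Amer. Math. Soc.} {\bf 75} (1969), 1121--1237.

\end{thebibliography}
\end{document}
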